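# Boundary gradient potential estimates for fully nonlinear elliptic equations with arbitrary degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equations modelled on $\sigma(|Du|)F(x,D^2u)=f$, where $\sigma$ is any positive, continuous, nondecreasing function. Solutions are differentiable at every $C^{1,\mathrm{Dini}}$ boundary point at which a Riesz-type potential of $f$ is finite. The modulus is explicit, and no regularity of $F$ in $x$ is needed. For continuous coefficients we prove a pointwise gradient potential estimate on the whole closed domain, and $C^1(\overline\Omega)$ regularity for $f\in L^{n,1}$, which is optimal in the Lorentz scale. The main tool is a corrector that is monotone in a prescribed direction and is controlled by an $L^q$ norm with $q<n$.

## 1. Introduction

### 1.1. The best previous results

Consider first $|Du|^\gamma F(D^2u)=f$ with $\gamma>0$ and bounded $f$. Imbert and Silvestre [IS1] proved interior $C^{1,\alpha}$ estimates. On $C^2$ domains, Birindelli and Demengel [BD] extended them to the boundary, and Araújo and Sirakov [AS] found the sharp boundary exponent. Li, Li and Wang [LLW] proved differentiability at $C^{1,\mathrm{Dini}}$ boundary points, and $C^{1,\min\{\alpha,1/(1+\gamma)\}}$ regularity at $C^{1,\alpha}$ boundary points.

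For unbounded $f$, the gradient estimates known to me are interior. Kim and Lee [KL] proved optimal $C^{1,\alpha}$ estimates for $f\in L^p$, $p>n$. Wang, Yin and Zhuang [WYZ] extended these to measurable sources and weights of power type; they also describe simultaneous work of Pimentel, Santos and Teixeira. For $f\in L^{n,1}$, [KL] obtains a log-Lipschitz estimate. It leaves open whether even a Hölder estimate holds for some $p<n$.

For a general degeneracy law $\sigma$ and bounded $f$, $C^1$ regularity is known when $\sigma^{-1}$ satisfies the Dini condition. The interior result is due to Andrade, Pellegrino, Pimentel and Teixeira [APPT]; see also [HMZ]. Wang and Jiang [WJ] proved the global result for $C^2$ domains and $C^{1,\alpha}$ boundary data. They asked whether $C^{1,\mathrm{Dini}}$ data suffice.

For uniformly elliptic equations, gradient potential estimates and the $L^{n,1}$ criterion are due to Daskalopoulos, Kuusi and Mingione [DKM]. Adimurthi and Banerjee [AB] treated the boundary.

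### 1.2. Setting

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be open, and let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. We study
$$\Phi(x,Du)\,F(x,D^2u)=f\quad\text{in }\Omega. \tag{1}$$
We always assume:

* **(A1)** $F(x,0)=0$ and $\mathcal M^-(X-Y)\le F(x,X)-F(x,Y)\le\mathcal M^+(X-Y)$.
* **(A2)** $\Phi(x,\xi)\ge\sigma(|\xi|)$ for $\xi\ne0$, where $\sigma:(0,\infty)\to(0,\infty)$ is continuous and nondecreasing.

Where stated, we also assume:

* **(A3)** $|F(x,X)-F(y,X)|\le\beta(|x-y|)\|X\|$, where $\beta$ is nondecreasing and $\beta(0+)=0$.

Let $\Gamma$ be the inverse of $t\mapsto t\sigma(t)$, with $\Gamma(0)=0$. Then $\Gamma(As)\le A\Gamma(s)$ for $A\ge1$. If $\sigma(t)=t^\gamma$, then $\Gamma(s)=s^{1/(1+\gamma)}$.

**Solutions.** We work in either of two frameworks:

* (a) $f\in C(\Omega)$, and test functions are $C^2$;
* (b) $f\in L^{n,1}_{\rm loc}(\Omega)$, and test functions are $W^{2,n}_{\rm loc}$.

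A continuous $u$ is a subsolution if $u-\varphi$ has no local maximum in an open set $V$ whenever $\varphi$ is a test function satisfying $D\varphi\neq0$ and $\Phi(x,D\varphi)F(x,D^2\varphi)\le f-\varepsilon$ a.e. in $V$, for some $\varepsilon>0$. Supersolutions are defined symmetrically. Framework (a) includes the usual viscosity solutions of equations with continuous ingredients. Framework (b) includes $L^n$-viscosity solutions.

**The potential.** Fix $q\in(q_0,n)$, where $q_0=q_0(n,\lambda,\Lambda)<n$ is defined in (5). Put
$$d(x,r)=r^{1-n/q}\|f\|_{L^q(\Omega\cap B_r(x))},\qquad I(x,R)=\int_0^R d(x,r)\,\frac{dr}r .$$
This is the modified Riesz potential of [DKM].

**The boundary condition.** Let $\omega\ge0$ be nondecreasing, with $J(t):=\int_0^t\omega(s)\,ds/s<\infty$. We say that **(B)** holds at $z\in\partial\Omega$ if, after a rigid motion taking $z$ to $0$, there is a vector $p_*$ with $|u(0)|+|p_*|\le N$ such that, for $0<r\le1$,
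$$B_r\cap\{x_n>r\omega(r)\}\subset\Omega\cap B_r\subset\{x_n>-r\omega(r)\},$$
$$|u(x)-u(0)-p_*\cdot x|\le Nr\omega(r)\quad\text{on }\partial\Omega\cap B_r .$$
This is the pointwise $C^{1,\mathrm{Dini}}$ condition on the domain and the Dirichlet data.

### 1.3. Results

The exponents $\alpha_K,\bar\alpha\in(0,1)$ below are the classical boundary and interior exponents recalled in §2. They depend only on $n,\lambda,\Lambda$.

**Theorem 1 (pointwise boundary estimate).** Let $0<\tau<\alpha_K$; if (A3) holds, any $0<\tau<1$ is allowed. Let $u\in C(\overline\Omega\cap B_1)$ be a bounded solution of (1) in $\Omega\cap B_1$. Assume (B) at $0\in\partial\Omega$ and $I(0,1)<\infty$. Set
$$M=\|u\|_{L^\infty(\Omega\cap B_1)}+N+\Gamma(I(0,1)),$$
$$\varpi(r)=Mr^\tau+\sup_{r\le t\le1}\Big(\frac rt\Big)^\tau\Big[\Gamma(I(0,t))+MJ(t)\Big]. \tag{2}$$
Then $\varpi(0+)=0$, and there is an affine function $L$ with
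$$|DL|\le CM,\qquad \sup_{\Omega\cap B_r}|u-L|\le Cr\,\varpi(r)\quad(0<r\le1).$$
The constant $C$ depends only on $n,\lambda,\Lambda,q,\tau,\omega$, and on $\beta$ if (A3) is used. It does not depend on $\sigma$.

For example, let $\sigma(t)=t^\gamma$, $\omega(r)=Kr^\alpha$ and $d(0,r)\le K_fr^\theta$ with $\theta>0$. If
$$\alpha_0=\min\Big\{\alpha,\frac{\theta}{1+\gamma}\Big\} \tag{3}$$
is an allowed value of $\tau$, Theorem 1 gives
$$|u(x)-L(x)|\le C\big(\|u\|_\infty+N+K_f^{1/(1+\gamma)}\big)|x|^{1+\alpha_0}.$$
For $f\in L^p$ with $n<p\le\infty$, one may take $\theta=1-n/p$.

**Theorem 2 (global estimates).** Let $\Omega$ be bounded and assume (A3). Let $u\in C(\overline\Omega)$ solve (1), and assume (B) at every boundary point, with the same $\omega$ and $N$.

1. At every $x\in\overline\Omega$ with $I(x,\infty)<\infty$, the function $u$ is differentiable and
$$|Du(x)|\le C\big(N+\Gamma(I(x,\infty))\big).$$
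2. Suppose that $I^*(t):=\sup_{x\in\overline\Omega}I(x,t)\to0$ as $t\to0$. This holds if $f\in L^{n,1}(\Omega)$. Then $u\in C^1(\overline\Omega)$ and
$$|Du(x)-Du(y)|\le C\varpi^*(|x-y|)\qquad(|x-y|\le1).$$
Here $\varpi^*$ is (2) with $I^*(t)$ in place of $I(0,t)$ and with $M=N+\Gamma(I^*(\infty))$. Any $0<\tau<\bar\alpha$ is allowed. If $F$ is convex or concave in $X$, any $0<\tau<1$ is allowed.

The constants depend only on $n,\lambda,\Lambda,q,\tau,\omega,\beta$ and $\operatorname{diam}\Omega$.

**Theorem 3 (estimates below $L^n$).** Let $\mu>0$ and $h\ge0$. Suppose that $u\in C(\overline B_1)$ satisfies $\mathcal M^+(D^2u)\ge-h$ and $\mathcal M^-(D^2u)\le h$ where $|Du|>\mu$, in the sense of §2. Then
$$\|u\|_{L^\infty(B_1)}+[u]_{C^{\alpha_1}(B_{1/2})}\le C\big(\|u\|_{L^\infty(\partial B_1)}+\mu+\|h\|_{L^q(B_1)}\big),$$
where $\alpha_1>0$ and $C$ depend only on $n,\lambda,\Lambda,q$. For solutions of (1), the last two terms may be replaced by $\Gamma(\|f\|_{L^q(B_1)})$.

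### 1.4. What is new

* Theorems 1.1 and 1.2 of [LLW] are the case $\Phi=|\xi|^\gamma$, $F=F(X)$, $f\in L^\infty$ of Theorem 1. All three restrictions are removed.
* Theorem 2 removes the Dini condition on $\sigma^{-1}$ from [APPT] and [WJ]. It also answers the question in [WJ], on $C^{1,\mathrm{Dini}}$ rather than $C^2$ domains.
* For $f\in L^{n,1}$ and continuous coefficients, Theorem 2 improves the interior log-Lipschitz estimate of [KL] to $C^1$ regularity up to the boundary.
* Theorem 3 answers the question in [KL] about $p<n$.

Section 6 shows that the exponent (3), the power of the potential, and the space $L^{n,1}$ are sharp. Singular equations ($\gamma<0$) are not treated.

Correctors that absorb an integrable source are standard [CCKS]. For a degenerate equation, the corrector must not push the gradient of a test function into the degenerate region. In [KL] this is ensured by making the corrector small in Lipschitz norm, which requires $L^{n,1}$ control. We instead allow its gradient to be large and prescribe the sign of one directional derivative.

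We also use the cusps of [IS2] and the treatment of curved boundaries by compactness from [LZ, LLW]. The exit-time argument in §5 is in the spirit of Kuusi and Mingione [KM].

## 2. Preliminaries

We use the following classical results.

**(K1)** [FS, E, CCKS] There is $q_E(n,\lambda,\Lambda)<n$ with the following property. If $q_E<q\le n$, $v\in W^{2,n}_{\rm loc}(B_r)\cap C(\overline B_r)$ and $\mathcal M^+(D^2v)\ge-h$ a.e., then
$$\sup_{B_r} v\le\sup_{\partial B_r}v+Cr^{2-n/q}\|h\|_{L^q(B_r)}.$$

**(K2)** [CC, CCKS] For $h\in L^n(B_r)$ and continuous boundary data, the equation $\mathcal M^-(D^2v)=h$ has a solution in $W^{2,n}_{\rm loc}(B_r)\cap C(\overline B_r)$. It is $C^2$ in $B_r$ if $h$ is smooth. If $h=0$, then $\|D^2v\|\le Cr^{-2}\|v\|_\infty$ in $B_{r/2}$.

**(K3)** [CC] If $F=F(X)$ satisfies (A1) and $F(D^2v)=0$ in $B_1$, then $\|v\|_{C^{1,\bar\alpha}(B_{1/2})}\le C\|v\|_\infty$. For convex or concave $F$, the exponent $\bar\alpha$ may be replaced by $1$.

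**(K4)** [SS, LZ] Let $v$ be bounded and continuous in $B_1\cap\{x_n\ge0\}$ and vanish on $\{x_n=0\}$. If $\mathcal M^-(D^2v)\le0\le\mathcal M^+(D^2v)$ in $B_1^+$, then Krylov's estimate holds: for some $a$,
$$|v-ax_n|\le C|x|^{1+\alpha_K}\|v\|_\infty\quad\text{in }B_{1/2}^+.$$
If $F(D^2v)=0$ for some $F=F(X)$ satisfying (A1), then $\alpha_K$ may be replaced by $1$.

Let $h^*$ be the decreasing rearrangement of $|h|$. Then $h\in L^{n,1}$ means $\int_0^\infty h^*(s)s^{1/n-1}ds<\infty$. The embedding $L^{q,1}\subset L^q$ gives $\|h\|_{L^q(B_r(x))}\le C\int_0^{|B_r|}h^*(s)s^{1/q-1}ds$. Since $q<n$, Fubini's theorem yields
$$\int_0^Rr^{-n/q}\|h\|_{L^q(B_r(x))}\,dr\le C\int_0^{|B_R|}h^*(s)s^{1/n-1}ds. \tag{4}$$
In particular, $f\in L^{n,1}(\Omega)$ implies $I^*(0+)=0$.

Define
$$\kappa=\min\Big\{\frac12,\frac{(n-1)\lambda}{2\Lambda}\Big\},\qquad q_0=\max\{q_E,\,n-\kappa\}. \tag{5}$$
Then $2-n/q>1/2$. A constant is *universal* if it depends only on $n,\lambda,\Lambda,q$.

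**The class $\mathcal S$.** Let $F_1,F_2$ be $x$-independent operators satisfying (A1). Let $p\in\mathbb R^n$ and $\mu>0$, and let $h\ge0$ be as in (a) or (b) on an open set $U$. For continuous $w$, we write $w\in\mathcal S(p,\mu,h)$ if
$$F_1(D^2w)\ge-h\quad\text{and}\quad F_2(D^2w)\le h\qquad\text{where }|Dw+p|>\mu .$$
The first inequality means that $w-\varphi$ has no local maximum in an open set on which $|D\varphi+p|>\mu$ and $F_1(D^2\varphi)\le-h-\varepsilon$ a.e. The second is symmetric.

The pair $(F_1,F_2)$ can always be replaced by $(\mathcal M^+,\mathcal M^-)$, and for that pair $-w\in\mathcal S(-p,\mu,h)$.

By (A2), a solution of (1) in $U$ satisfies
$$u\in\mathcal S\big(0,\mu,|f|/\sigma(\mu)\big)\quad\text{for every }\mu>0, \tag{6}$$
with $F_1=\sup_{x\in U}F(x,\cdot)$ and $F_2=\inf_{x\in U}F(x,\cdot)$. We use the equation only through (6).

If $w\in\mathcal S(p,\mu,h)$ and $\ell$ is affine, then
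$$\frac{(w-\ell)(x_0+r\,\cdot)}{rA}\in\mathcal S\Big(\frac{p+D\ell}A,\ \frac\mu A,\ \frac rAh(x_0+r\,\cdot)\Big), \tag{7}$$
with the operators $X\mapsto\frac rAF_i(\frac ArX)$.

## 3. Monotone correctors

**Lemma 4.** Let $B$ be a ball of radius $r$, let $|e|=1$, and let $0\le h\in L^{n,1}(B)$. There is $\psi\in W^{2,n}(B)\cap C(\overline B)$ with
$$\mathcal M^-(D^2\psi)\ge h,\quad \partial_e\psi\ge0\quad\text{a.e. in }B,\qquad \|\psi\|_\infty\le Cr^{2-n/q}\|h\|_{L^q(B)},$$
where $C$ is universal. If $h\in C(\overline B)$, one can take $\psi\in C^2(\overline B)$.

*Proof.* By scaling, assume $B=B_1$ and $\|h\|_{L^q}=1$. Extend $h$ by zero. In the continuous case, replace it by a smooth compactly supported majorant with $L^q$ norm at most $2$.

Solve $\mathcal M^-(D^2\phi)=h$ in $B_3$ with $\phi=0$ on $\partial B_3$. By (K1), $|\phi|\le C$. We shall make $\phi$ monotone by adding explicit subsolutions.

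*Step 1: a pointwise bound for $D\phi$* (compare [DKM]). For $x\in B_1$ and $s\le1$, put
$$\mathcal E(s)=s^{-1}\min_{\ell\text{ affine}}\|\phi-\ell\|_{L^\infty(B_s(x))}.$$
Let $v$ solve $\mathcal M^-(D^2v)=0$ in $B_s(x)$ with boundary values $\phi$. By (K1), $|\phi-v|\le Cs^{2-n/q}\|h\|_{L^q(B_s(x))}$. Applying (K2) to $v-\ell$ gives, for $\vartheta\le1/2$,
$$\mathcal E(\vartheta s)\le C\vartheta\,\mathcal E(s)+C\vartheta^{-1}s^{1-n/q}\|h\|_{L^q(B_s(x))}.$$
Fix $\vartheta$ with $C\vartheta\le1/2$, and put $s_k=\vartheta^k$. The slopes of the minimizers at scales $s_k$ and $s_{k+1}$ differ by at most $C\mathcal E(s_k)$. They converge to $D\phi(x)$ wherever $\phi$ is differentiable. Summing, we obtain for a.e. $x\in B_1$
$$|D\phi(x)|\le C+C\sum_{k\ge0}s_k^{1-n/q}\|h\|_{L^q(B_{s_k}(x))}.$$
By (4), there is $k_*$ such that the terms with $k>k_*$ sum to at most $1$ for every $x$. No constant below depends on $k_*$.

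*Step 2: bad balls.* Let $Y_k$ be a maximal $s_k$-separated subset of $B_1$. For $y\in Y_k$, put
$$a_{k,y}=s_k^{1-n/q}\|h\|_{L^q(B_{2s_k}(y))}.$$
Bounded overlap gives $\sum_{y\in Y_k}a_{k,y}^q\le Cs_k^{q-n}$. Since $q>n-\kappa$, we can fix $\epsilon>0$ with $\kappa+q-n-\epsilon(q-1)>0$.

Let $\mathcal B$ be the finite set of pairs $(k,y)$ with $k\le k_*$ and $a_{k,y}>s_k^\epsilon$. Since $\sum s_k^\epsilon\le C$, Step 1 gives
$$|D\phi|\le C+C\sum_{\mathcal B}a_{k,y}\mathbf 1_{B_{s_k}(y)}\quad\text{a.e. in }B_1. \tag{8}$$
Moreover,
$$\sum_{\mathcal B}a_{k,y}s_k^\kappa\le\sum_ks_k^{\kappa-\epsilon(q-1)}\sum_{y\in Y_k}a_{k,y}^q\le C. \tag{9}$$

*Step 3: monotone subsolutions.* For $0<s\le1$, set
$$\rho=\sqrt{|x|^2+s^2},\qquad g=\rho+e\cdot x>0,\qquad W_s=g^{1-\kappa}.$$
We have $D^2g\ge0$ and $\Delta g\ge(n-1)/\rho$. Also $|Dg|^2=|x/\rho+e|^2\le2g/\rho$. Since
$$D^2W_s=(1-\kappa)g^{-\kappa}\big(D^2g-\kappa g^{-1}Dg\otimes Dg\big),$$
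it follows that
$$\mathcal M^-(D^2W_s)\ge(1-\kappa)g^{-\kappa}\rho^{-1}\big((n-1)\lambda-2\kappa\Lambda\big)\ge0 .$$
Furthermore $\partial_eW_s=(1-\kappa)g^{1-\kappa}/\rho>0$ everywhere. In $B_s$ we have $g\ge s/3$ and $\rho\le2s$, so $\partial_eW_s\ge cs^{-\kappa}$ there. Finally, $W_s$ is smooth and $0<W_s\le C$ in $B_2$.

*Step 4: conclusion.* Define
$$\psi(x)=\phi(x)+C_1\Big(e\cdot x+\sum_{\mathcal B}a_{k,y}s_k^\kappa\,W_{s_k}(x-y)\Big).$$
Superadditivity of $\mathcal M^-$ gives $\mathcal M^-(D^2\psi)\ge h$. For large universal $C_1$, (8) gives $\partial_e\psi\ge0$. By (9), $|\psi|\le C$ in $B_1$. ∎

**Lemma 5.** Let $w\in\mathcal S(p,\mu,h)$ in $U$. Let $V\Subset U$ be open and contained in a ball $B$ of radius $r$, and let $|e|=1$. There are $\psi^\pm\in C(\overline B)$ with
$$\|\psi^\pm\|_\infty\le Cr^{2-n/q}\|h\|_{L^q(U\cap B)}$$
such that the following holds whenever $x\in V$, $\varphi\in C^2$ and $e\cdot(D\varphi(x)+p)>\mu$:

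* if $w+\psi^+-\varphi$ has a local maximum at $x$, then $F_1(D^2\varphi(x))\ge0$;
* if $w-\psi^--\varphi$ has a local minimum at $x$, then $F_2(D^2\varphi(x))\le0$.

*Proof.* Take $\zeta\in C_c(U)$ with $0\le\zeta\le1$ and $\zeta=1$ on $V$. Apply Lemma 4 to $\zeta h$, with direction $-e$ for $\psi^+$ and direction $e$ for $\psi^-$.

Suppose that $F_1(D^2\varphi(x))<0$. Then, for some $\varepsilon>0$ and a.e. near $x$,
$$e\cdot\big(D(\varphi-\psi^+)+p\big)>\mu,\qquad F_1\big(D^2(\varphi-\psi^+)\big)\le F_1(D^2\varphi)-\mathcal M^-(D^2\psi^+)\le-\varepsilon-h .$$
Hence $w-(\varphi-\psi^+)$ has no local maximum at $x$. The second assertion is symmetric. ∎

In particular, suppose that $\varphi\in C^2(\overline V)$ satisfies $\mathcal M^+(D^2\varphi)<0$ and $e\cdot(D\varphi+p)>\mu$ in $V$. Then $w+\psi^+-\varphi$ attains its maximum over $\overline V$ on $\partial V$, so
$$\max_{\overline V}(w-\varphi)\le\max_{\partial V}(w-\varphi)+Cr^{2-n/q}\|h\|_{L^q(U\cap B)}. \tag{10}$$

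Now let $p=0$, $U\subset B_r$ and $w\in C(\overline U)$. Use (10) with $V=\{w>\max_{\partial U}w+\varepsilon\}$ and $\varphi=(\mu+3\varepsilon r)x_1-\varepsilon|x|^2$, and let $\varepsilon\to0$. Treating $-w$ in the same way, we get
$$\|w\|_{L^\infty(U)}\le\|w\|_{L^\infty(\partial U)}+2\mu r+Cr^{2-n/q}\|h\|_{L^q(U)}. \tag{11}$$

## 4. Compactness

Call $w\in\mathcal S(p,\mu,h)$ *normalized* in $U$ if
$$\|h\|_{L^q(U)}\le1,\qquad\mu\le P/4,\qquad\text{where }P=\max\{1,|p|\}.$$
By (7) and $2-n/q>1/2$, this property is preserved under
$$w\mapsto\pm\frac{w(x_0+r\,\cdot)-\text{const}}{H},\qquad0<r\le1,\quad H\ge r^{1/2}. \tag{12}$$

### 4.1. The interior Hölder estimate

Let $R=5\sqrt n$, and let $Q_s$ be the closed cube of side $s$ centred at $0$.

**Lemma 6.** There are universal $H_0>1$ and $c_0\in(0,1)$ with the following property. If $w\ge0$ is normalized in $B_R$ and $\min_{Q_3}w\le1$, then $|\{w\le H_0\}\cap Q_1|\ge c_0$.

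*Proof.* Let $\chi(t)=\int_0^ts^{-1/2}\exp(-bs)\,ds$, where $\lambda b=16(n-1)\Lambda+1$. At $|x|=t$, the Hessian of $-\chi(|x|)$ has the eigenvalue $(b+\frac1{2t})\chi'(t)$ once and $-\chi'(t)/t$ with multiplicity $n-1$. Hence
$$\mathcal M^-\big(D^2(-\chi(|x|))\big)\ge\chi'(|x|)\qquad(|x|\ge1/16). \tag{13}$$

Let $K$ be a large universal constant. The constants $c,C$ below do not depend on $K$. Define $t_0$ by $K\chi'(t_0)=P/4$, and put
$$\Theta(t)=\min\{16K\chi(t),\ K\chi(t)+15K\chi(t_0)\},\qquad H_0=1+16K\chi(\infty)+48K.$$
The corner at $t_0$ makes the slope of $\Theta$ skip the interval $(P/4,4P)$.

*Step 1: a contact point.* Fix $y\in B_{1/8}$ with $w(y)>H_0$. Let $\bar x$ minimize $w(x)+\Theta(|x-y|)$ over $\overline B_{4\sqrt n}(y)$, and put $r=|\bar x-y|$.

We have $Q_3\subset B_{2\sqrt n}(y)$, and $\Theta(3\sqrt n)-\Theta(2\sqrt n)>1$ for large $K$. Therefore $r<3\sqrt n$ and $w(\bar x)\le1+16K\chi(\infty)$. In particular $r>0$.

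Put $A=16K$ if $r\le t_0$ and $A=K$ otherwise, and let $\varphi(x)=-A\chi(|x-y|)$. The corresponding branch lies above $\Theta$ and equals it at $r$. So $w-\varphi$ is also minimized at $\bar x$.

Let $s=|D\varphi(\bar x)|=A\chi'(r)$. For large $K$ we have $s>1$. Either $s\ge4P$, or $s\le P/4$, in which case $P=|p|$. In both cases
$$|D\varphi(\bar x)+p|\ge\mu+s/2.$$
Let $e$ be the direction of $D\varphi(\bar x)+p$.

*Step 2: localization.* For $r/2\le|x-y|\le2r$ we have $\|D^2\varphi\|\le Cs/r$. Choose a universal $c\le1/4$ such that, with $\rho=cr$,
$$\rho\|D^2\varphi\|\le s/4,\qquad|D\varphi-D\varphi(\bar x)|\le s/4\qquad\text{in }B_\rho(\bar x).$$
Take $\psi^-$ from Lemma 5 with $V=B=B_\rho(\bar x)$. Then $\|\psi^-\|_\infty\le Cr^{1/2}\le Cs\rho/K$. On $\overline B_1$ define
$$z(x)=\frac{(w-\varphi-\psi^-)(\bar x+\rho x)-(w-\varphi)(\bar x)+\|\psi^-\|_\infty}{s\rho}.$$
Then $z\ge0$ and $z(0)\le C/K$. If $\zeta\in C^2$ touches $z$ from below at $x\in B_1$ and $|D\zeta(x)|<1/4$, Lemma 5 gives
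$$\mathcal M^-(D^2\zeta(x))\le-\frac\rho s\,\mathcal M^-\big(D^2\varphi(\bar x+\rho x)\big)\le n\Lambda. \tag{14}$$

We claim that $r<1/8$. Otherwise, by (13), the middle term of (14) is at most $-3\rho/4\le-c/16$. Fix a universal $\varepsilon<1/8$ with $2n\Lambda\varepsilon<c/16$. For large $K$, the function $z+\varepsilon|x|^2$ has an interior minimum. This contradicts (14).

*Step 3: $|\{z\le1\}|\ge c$.* We slide paraboloids, as in [S]. Let
$$z_\varepsilon(x)=\min_{x'\in\overline B_1}\big(z(x')+|x-x'|^2/\varepsilon\big).$$
These functions are semiconcave, satisfy $0\le z_\varepsilon\le z$, and converge uniformly to $z$. For small $\varepsilon$, (14) gives $\mathcal M^-(D^2z_\varepsilon)\le n\Lambda$ a.e. in $B_{1/2}\cap\{|Dz_\varepsilon|<1/4\}$.

Take $K$ so large that $z(0)\le1/512$. Let $T$ be the compact set of minimizers over $\overline B_1$ of $z_\varepsilon(x)+|x-v|^2/8$, as $v$ ranges over $\overline B_{1/8}$. Each minimum is at most $1/256$. Hence $T\subset B_{1/2}$, and on $T$ we have $z_\varepsilon\le1/256$ and $|Dz_\varepsilon|\le1/16$.

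By semiconcavity, the map $x\mapsto v=x+4Dz_\varepsilon(x)$ is Lipschitz on $T$. At a.e. point of $T$, the eigenvalues of $D^2z_\varepsilon$ are at least $-1/4$, and therefore at most $C$ by the differential inequality. The area formula gives $|B_{1/8}|\le C|T|$. For small $\varepsilon$ we have $T\subset\{z\le1\}$.

*Step 4: covering.* If $z(x)\le1$, then $w(\bar x+\rho x)\le w(\bar x)+3s\rho\le H_0$, because $s\rho\le16K$. Thus each $y\in B_{1/8}\cap\{w>H_0\}$ is the centre of a ball $B_{2r}(y)\subset Q_1$ with
$$|\{w\le H_0\}\cap B_{2r}(y)|\ge cr^n.$$
Vitali's covering lemma gives $|B_{1/8}\cap\{w>H_0\}|\le C|Q_1\cap\{w\le H_0\}|$. Hence $|B_{1/8}|\le(C+1)|Q_1\cap\{w\le H_0\}|$. ∎

**Lemma 7.** If $w$ is normalized in $B_1$ and $|w|\le1$, then $[w]_{C^{\alpha_1}(B_{1/2})}\le C$, with $\alpha_1$ and $C$ universal.

*Proof.* First let $w$ be as in Lemma 6, and put $A_k=\{w>H_0^k\}\cap Q_1$. For $k\ge1$ we have $|A_k|\le1-c_0$.

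Suppose that a dyadic subcube $Q=x_0+rQ_1$ satisfies $|A_k\cap Q|>(1-c_0)|Q|$. By (12), the function $w(x_0+r\,\cdot)/H_0^{k-1}$ is normalized in $B_R$. Lemma 6 then shows that the parent of $Q$ lies in $A_{k-1}$. The Calderón–Zygmund lemma [CC, Lemma 4.2] gives $|A_k|\le(1-c_0)|A_{k-1}|$. So there is a universal $H_1$ with $|\{w>H_1\}\cap Q_1|<1/2$.

Now let $w$ be normalized in $B_R$ with $0\le w\le3H_1$. One of $w$ and $3H_1-w$ exceeds $H_1$ on at least half of $Q_1$, and therefore exceeds $1$ on $Q_3\supset B_1$. Thus $\operatorname{osc}_{B_1}w\le3H_1-1$.

Iterate this around each point, using (12) with $r=1/R$ and $H=\max\{1-\frac1{3H_1},R^{-1/2}\}$. The oscillation decays geometrically, which proves the lemma. ∎

**Proof of Theorem 3.** Use (11), and apply Lemma 7 to $u/(\|u\|_\infty+4\mu+\|h\|_{L^q})$. For solutions of (1), use (6) with $\mu>\Gamma(\|f\|_{L^q})$, so that $\|h\|_{L^q}\le\mu$. Then let $\mu\downarrow\Gamma(\|f\|_{L^q})$. ∎

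### 4.2. A boundary barrier

Say that $(U,w)$ is *$\delta$-flat* if
$$B_1\cap\{x_n>\delta\}\subset U\subset B_1\cap\{x_n>-\delta\},$$
$w\in C(\overline U\cap B_1)$, and $|w|\le\delta$ on $\partial U\cap B_1$.

**Lemma 8.** Let $0<\delta\le1/8$ and let $(U,w)$ be $\delta$-flat. Suppose that $w$ is normalized, $|w|\le1$ and $\|h\|_{L^q(U)}\le\delta$. Then $|w(y)|\le C(y_n+2\delta)$ for $y\in U\cap B_{1/2}$.

*Proof.* Fix $a\le1/4$ with $\lambda/a^2>16(n-1)\Lambda$. Put $t=x_n+\delta$ and
$$D=\{0<t<a/2,\ |x'-y'|<1/4\}\Subset B_1,\qquad\varphi_0=\frac{2t}a-\frac{t^2}{a^2}+16|x'-y'|^2 .$$
If $y\notin D$, the assertion follows from $|w|\le1$. So assume $y\in D$.

In $\overline D$ we have $\varphi_0\ge0$, $\mathcal M^+(D^2\varphi_0)<0$, $\partial_n\varphi_0\ge1$ and $|D\varphi_0|\le C_2:=2/a+8$. On $\partial D\cap\{t>0\}$ we have $\varphi_0\ge3/4$.

If $|p|>4C_2$, take $\varphi=2\varphi_0$ and $e=p/|p|$. Otherwise take $\varphi=8C_2\varphi_0$ and $e=e_n$. In both cases $e\cdot(D\varphi+p)>\mu$ in $D$, and $w-\varphi\le\delta$ on $\partial(U\cap D)$.

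Hence $V=\{x\in U\cap D:w-\varphi>2\delta\}$ is compactly contained in $U\cap D$. By (10), $w(y)\le\varphi(y)+C\delta$. The same argument applies to $-w$. ∎

### 4.3. Improvement of flatness

We distinguish three situations.

* (i) $(U,w)$ is $\delta$-flat, and $\tau<\alpha_K$.
* (ii) $(U,w)$ is $\delta$-flat, $|F_1(X)-F_2(X)|\le\delta\|X\|$, and $\tau<1$.
* (iii) $U=B_1$, $w(0)=0$, $|F_1(X)-F_2(X)|\le\delta\|X\|$, and $\tau<\bar\alpha$. If one of the $F_i$ is convex or concave, any $\tau<1$ is allowed.

**Lemma 9.** In each situation, given $\tau>0$, there are $\eta,\delta\in(0,1/8]$ depending only on $n,\lambda,\Lambda,q,\tau$, with $\eta^\tau\le1/2$, such that the following holds. If $w\in\mathcal S(p,\mu,h)$ in $U$ and
$$|w|\le1,\qquad\|h\|_{L^q(U)}\le\delta,\qquad\mu\le\delta\max\{1,|p|\},$$
then $|w-\xi\cdot x|\le\eta^{1+\tau}$ in $U\cap B_\eta$ for some vector $\xi$. In (i) and (ii), $\xi\in\mathbb Re_n$.

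*Proof.* Let $\alpha>\tau$ be the relevant exponent in (K3) or (K4). Let $\bar C$ be the corresponding constant after rescaling to radius $1/2$. Choose $\eta\le1/8$ with $\bar C\eta^{\alpha-\tau}\le1/2$ and $\eta^\tau\le1/2$.

Suppose that there are counterexamples $w_j$, with data $U_j,p_j,\mu_j,h_j,F_{i,j}$ and $\delta_j\to0$. By Lemma 7 and (12), a subsequence converges locally uniformly to a function $v$, in $B_1^+$ or in $B_1$ according to the situation. We may assume that $F_{i,j}\to F_i$ locally uniformly. We may also assume that either

* $p_j\to p$ and $\mu_j\to0$; or
* $|p_j|\to\infty$ and $p_j/|p_j|\to e$.

*The limit inequalities.* Let $v-\varphi$ have a strict local maximum at $x_0$, with $\varphi\in C^2$. In the first case assume for now that $D\varphi(x_0)+p\ne0$, and let $e$ be its direction.

In both cases, $e\cdot(D\varphi+p_j)>\mu_j$ on a fixed small ball around $x_0$, for large $j$. On this ball the correctors $\psi_j^+$ of Lemma 5 tend uniformly to $0$. So $w_j+\psi_j^+-\varphi$ has local maxima at points $x_j\to x_0$, and $F_{1,j}(D^2\varphi(x_j))\ge0$. Thus $F_1(D^2\varphi(x_0))\ge0$. Strictness is no restriction, since we may add $|x-x_0|^4$ to $\varphi$.

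We remove the condition $D\varphi(x_0)+p\ne0$ by a version of the argument of [IS1, Lemma 6]. Translate $x_0$ to $0$ and put $\tilde v=v+p\cdot x$. If the inequality failed, there would be a matrix $X$ with $F_1(X)<0$ such that $\tilde v-\frac12Xx\cdot x$ has a strict local maximum at $0$. Such an $X$ has a unit eigenvector $\nu$ with negative eigenvalue.

For small $t>0$, the function $\tilde v-\frac12Xx\cdot x+t|\nu\cdot x|$ has a local maximum at a nearby point $x_t$. Replacing $\nu$ by $-\nu$ if necessary, assume $\nu\cdot x_t\ge0$. Then $\tilde v-(\frac12Xx\cdot x-t\nu\cdot x)$ also has a local maximum at $x_t$. The $\nu$-derivative of this test function at $x_t$ is at most $-t$, so its gradient is nonzero. Hence $F_1(X)\ge0$, a contradiction.

Therefore $F_1(D^2v)\ge0$, and symmetrically $F_2(D^2v)\le0$, in the viscosity sense. In (ii) and (iii), $F_1=F_2$.

*Conclusion.* In (i) and (ii), Lemma 8 gives $|v|\le Cx_n$ in $B_{1/2}^+$. After extending $v$ by zero to $\{x_n\le0\}$, it also gives $\sup_{U_j\cap B_\eta}|w_j-v|\to0$. In (iii) this convergence is immediate, and $v(0)=0$.

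Now (K4) or (K3) provides $\xi$ of the required form with
$$\limsup_{j\to\infty}\ \sup_{U_j\cap B_\eta}|w_j-\xi\cdot x|\le\bar C\eta^{1+\alpha}\le\tfrac12\eta^{1+\tau}.$$
This is a contradiction. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1. The iteration

We treat two cases together, both centred at $0$.

* *Boundary case.* Condition (B) holds at $0$. The admissible slopes are $p_*+\mathbb Re_n$.
* *Interior case.* $B_{2r_0}\subset\Omega$ and (A3) holds. All slopes are admissible, and we set $\omega=0$ and $N=0$.

Fix an allowed exponent $\tau'>\tau$, and take $\eta,\delta$ from Lemma 9 for $\tau'$. Let $r_0\le1/2$ satisfy $\omega(r_0)\le\delta$, and also $\beta(2r_0)\le\delta$ if (A3) is used. Put $r_k=\eta^kr_0$ and
$$E_k=\min_{p\text{ admissible}}\frac1{r_k}\|u-u(0)-p\cdot x\|_{L^\infty(\Omega\cap B_{r_k})}.$$
Let $p_k$ be a minimizer, and set
$$d_k=d(0,r_k),\qquad b_k=\omega(r_k)(2N+|p_k|).$$
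The intervals $[r_k,2r_k]$ are disjoint, so
$$\sum_{k\ge j}d_k\le CI(0,2r_j),\qquad\sum_{k\ge j}\omega(r_k)\le CJ(2r_j). \tag{15}$$
For $r\le r_0$, the set $\Omega\cap B_r$ contains a ball of radius $r/4$. Since $E_{k+1}\le E_k/\eta$, this gives
$$|p_{k+1}-p_k|\le CE_k. \tag{16}$$

**One step.** For every $k$ and every $\mu>0$,
$$E_{k+1}\le\eta^{\tau'}E_k+\frac1\delta\Big(\frac{d_k}{\sigma(\mu)}+b_k+\mu\,\mathbf 1_{\{\delta|p_k|<\mu\}}\Big). \tag{17}$$

To prove this, denote the last summand by $S$ and take any $A>E_k+S$. Consider
$$w(x)=\frac{u(r_kx)-u(0)-r_kp_k\cdot x}{r_kA}\qquad\text{on }U=r_k^{-1}\Omega\cap B_1.$$
By (6) and (7), $w\in\mathcal S(p_k/A,\mu/A,h)$ with $\|h\|_{L^q(U)}=d_k/(A\sigma(\mu))\le\delta$. Also $|w|\le1$ and $\mu/A\le\delta\max\{1,|p_k|/A\}$.

In the boundary case, (B) gives $|w|\le b_k/A\le\delta$ on $\partial U\cap B_1$, so $(U,w)$ is $\delta$-flat. Under (A3), the two operators differ by at most $\delta\|X\|$. Lemma 9 gives $E_{k+1}\le\eta^{\tau'}A$, and (17) follows.

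The indicator in (17) is essential. The error $\mu$ is incurred only at scales where the slope is already $O(\mu)$, so these errors do not accumulate.

**Lemma 10.** For $j\le m$, with $C$ independent of $r_0$ and $\sigma$,
$$E_m+|p_m-p_j|\le C\Big(E_j+\Gamma\Big(\sum_{k=j}^{m-1}d_k\Big)+\sum_{k=j}^{m-1}b_k\Big). \tag{18}$$

*Proof.* Take $\mu>\Gamma(\sum_{k=j}^{m-1}d_k)$, so that $\sum_{k=j}^{m-1}d_k/\sigma(\mu)\le\mu$. Put $T=E_j+\mu+\sum_{k=j}^{m-1}b_k$.

Since $\eta^{\tau'}\le1/2$, induction in (17) gives $E_k\le4T/\delta$ for $j\le k\le m$. By (16), each single increment of the slope is at most $CT$.

Call $k\in[j,m)$ *degenerate* if $\delta|p_k|<\mu$. Suppose that $[i,i')\subset[j,m)$ contains no degenerate index. Summing (17) over this interval gives
$$\sum_{k=i}^{i'}E_k\le2E_i+2T/\delta\le CT.$$
By (16), $|p_{i'}-p_i|\le CT$.

If there is no degenerate index, this bounds $|p_m-p_j|$. Otherwise let $i_1$ and $i_2$ be the first and last degenerate indices. Then
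$$|p_m-p_j|\le|p_m-p_{i_2+1}|+|p_{i_2+1}-p_{i_2}|+\frac{2\mu}\delta+|p_{i_1}-p_j|\le CT.$$
Finally, let $\mu\downarrow\Gamma(\sum_{k=j}^{m-1}d_k)$. ∎

**Bounded slopes.** In the boundary case, use (15) to fix $r_0$ so small that the constant in (18) times $\sum_k\omega(r_k)$ is at most $1/2$. Take $j=0$ in (18), maximize over the upper index, and absorb the terms $\omega(r_k)|p_k|$. Since $E_0+|p_0|\le C(r_0^{-1}\operatorname{osc}_{\Omega\cap B_{r_0}}u+N)$, we obtain in both cases
$$\max_{k\le m}\big(E_k+|p_k|\big)\le C\Big(r_0^{-1}\operatorname*{osc}_{\Omega\cap B_{r_0}}u+N+\Gamma\Big(\sum_{k<m}d_k\Big)\Big). \tag{19}$$

**Convergence.** Assume that $I(0,2r_0)<\infty$. Then the slopes are bounded, so $\sum b_k<\infty$. Letting $\mu\downarrow\Gamma(d_k)$ in (17) gives
$$E_{k+1}\le\eta^{\tau'}E_k+C\big(\Gamma(d_k)+b_k\big). \tag{20}$$
Hence $E_k\to0$, and by (18) the sequence $p_k$ is Cauchy. Thus $u$ is differentiable at $0$, with $Du(0)=\lim p_k$.

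**The rate.** Let $\varpi>0$ be nondecreasing, with $\varpi(r)/r^\tau$ nonincreasing. Suppose that
$$E_0\le C\varpi(r_0),\qquad\Gamma\Big(\sum_{k\ge j}d_k\Big)+\sum_{k\ge j}b_k\le C\varpi(r_j)\quad(j\ge0). \tag{21}$$
Then (20) gives
$$\frac{E_{k+1}}{\varpi(r_{k+1})}\le\eta^{\tau'-\tau}\frac{E_k}{\varpi(r_k)}+C,$$
so $E_k\le C\varpi(r_k)$. By (18), $|Du(0)-p_k|\le C\varpi(r_k)$. Consequently
$$\sup_{\Omega\cap B_r}|u-u(0)-Du(0)\cdot x|\le Cr\varpi(r)\qquad(0<r\le r_0). \tag{22}$$

### 5.2. Proof of Theorem 1

We may assume $M>0$. Let $G(t)$ denote the square bracket in (2). It is nondecreasing and $G(0+)=0$. Hence $\varpi$ is nondecreasing, $\varpi(r)/r^\tau$ is nonincreasing, and
$$\varpi(r)\le Mr^\tau+G(\sqrt r)+r^{\tau/2}G(1)\to0\qquad(r\to0).$$

By (15) and (19), $E_k+|p_k|\le CM$ for all $k$. So $|Du(0)|\le CM$ and $b_k\le CM\omega(r_k)$. Condition (21) now follows from (15), because $G(2r_j)\le\varpi(2r_j)\le2\varpi(r_j)$.

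Estimate (22) proves the theorem for $r\le r_0$. For $r_0<r\le1$, the estimate follows from $\varpi(r)\ge Mr_0^\tau$. ∎

### 5.3. Proof of Theorem 2

Let $r_*$ be the initial radius of the boundary iteration, chosen so small that the condition on $\beta$ for the interior iteration also holds. Below, $r_k=\eta^kr_*$ denotes the radii of the boundary iteration.

For $x\in\Omega$, let $z$ be a nearest boundary point, and put $\rho=|x-z|$ and $R=\min\{\rho,r_*/2\}$. At $x$ we run the interior iteration with initial radius $R/2$.

*Part 1.* Put $M_x=N+\Gamma(I(x,\infty))$. We have $\|f\|_{L^q(\Omega)}\le CI(x,\infty)$, so (6) and (11) give $\|u\|_{L^\infty(\Omega)}\le CM_x$. For boundary points, the assertion now follows from Theorem 1.

For $x\in\Omega$, §5.1 gives differentiability and
$$|Du(x)|\le C\big(R^{-1}\operatorname{osc}_{B_R(x)}u+\Gamma(I(x,R))\big).$$
This suffices if $R=r_*/2$.

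Otherwise $R=\rho$. Choose $m$ with $r_{m+1}<2\rho\le r_m$. For $k\le m$ we have $B_{r_k}(z)\subset B_{2r_k}(x)$, and therefore $\sum_{k<m}d(z,r_k)\le CI(x,\infty)$. By (19) at $z$, $E_m+|p_m|\le CM_x$. Since $B_\rho(x)\subset\Omega\cap B_{r_m}(z)$,
$$\operatorname{osc}_{B_\rho(x)}u\le2r_m(E_m+|p_m|)\le C\rho M_x .$$
This proves Part 1.

*Part 2.* The hypothesis implies $f\in L^q(\Omega)$, and hence $I^*(\infty)<\infty$ because $q<n$. We may assume $M>0$. By Part 1, $u$ has a first-order Taylor polynomial $L_x$ at every $x\in\overline\Omega$, and $|u|+|Du|\le CM$. We claim that
$$\sup_{\Omega\cap B_r(x)}|u-L_x|\le Cr\varpi^*(r)\qquad(x\in\overline\Omega,\ r\le r_*/4). \tag{23}$$
At boundary points, Theorem 1 gives this for all $r\le1$.

Let $x\in\Omega$. The initial excess of the interior iteration is at most $C\varpi^*(R/2)$. If $R=r_*/2$, this follows from $|u|\le CM$. If $R=\rho$, it follows from the boundary estimate in $B_{2\rho}(z)$, using the slope $DL_z$. Together with (15), this verifies (21). So (22) gives (23) for $r\le R/2$.

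If $R/2<r\le r_*/4$, then $R=\rho<2r$. The estimates already proved give $|L_x-L_z|\le C\rho\varpi^*(\rho)$ on $B_{\rho/2}(x)$. Since $L_x-L_z$ is affine, it is bounded by $Cr\varpi^*(r)$ on $B_r(x)$. The boundary estimate in $B_{3r}(z)\supset B_r(x)$ completes the proof of (23).

Finally, let $x,y\in\overline\Omega$ with $r=|x-y|\le r_*/8$. By (23), $|L_x-L_y|\le Cr\varpi^*(r)$ on $\Omega\cap B_r(x)$. This set contains a ball of radius $r/8$, so $|Du(x)-Du(y)|\le C\varpi^*(r)$. For larger $r$, use $|Du|\le CM$. ∎

## 6. Sharpness

In a small upper half-ball, let $u=x_na(r)$ with $r=|x|$ and $a>0$. Then $u=0$ on the flat boundary, and
$$\Delta u=x_n\Big(a''+\frac{n+1}ra'\Big),\qquad|Du|\le a+r|a'|.$$
In each example below, $r|a''|\le C|a'|$ and $r|a'|\le Ca$. So $f:=|Du|^\gamma\Delta u$ is continuous in the open half-ball, and $|f|\le Ca^\gamma|a'|$.

1. Let $a=r^{\theta/(1+\gamma)}$ with $0<\theta<1+\gamma$. Then $d(0,r)\le Cr^\theta$, and $u$ is no better than $C^{1,\theta/(1+\gamma)}$ at $0$. So the exponent $\theta/(1+\gamma)$ in (3) is optimal.

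2. Let $a=(\log\frac1r)^{-s}$ with $s>0$. Then $I(0,r)\le C(\log\frac1r)^{-s(1+\gamma)}$, so $\varpi(r)\le Ca(r)$ for small $r$. This is the true modulus of differentiability of $u$ at $0$. So the power $1/(1+\gamma)$ of the potential in (2) is optimal.

3. Let $a=\log\log\log\frac1r$. Then $|f|\le C/(r\log\frac1r)$, so $f\in L^{n,s}$ for every $s>1$. However, $u$ is not Lipschitz at $0$. So $L^{n,1}$ cannot be replaced by any $L^{n,s}$ with $s>1$.

## References

[AB] K. Adimurthi, A. Banerjee, *Borderline regularity for fully nonlinear equations in Dini domains*, Adv. Calc. Var.

[APPT] P. Andrade, D. Pellegrino, E. Pimentel, E. Teixeira, *$C^1$-regularity for degenerate diffusion equations*, arXiv:2208.11016.

[AS] D. Araújo, B. Sirakov, *Sharp boundary and global regularity for degenerate fully nonlinear elliptic equations*, arXiv:2108.01150.

[BD] I. Birindelli, F. Demengel, *$C^{1,\beta}$ regularity for Dirichlet problems associated to fully nonlinear degenerate elliptic equations*, ESAIM Control Optim. Calc. Var. 20 (2014).

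[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.

[CCKS] L. Caffarelli, M. Crandall, M. Kocan, A. Święch, *On viscosity solutions of fully nonlinear equations with measurable ingredients*, Comm. Pure Appl. Math. 49 (1996).

[DKM] P. Daskalopoulos, T. Kuusi, G. Mingione, *Borderline estimates for fully nonlinear elliptic equations*, Comm. Partial Differential Equations 39 (2014).

[E] L. Escauriaza, *$W^{2,n}$ a priori estimates for solutions to fully nonlinear equations*, Indiana Univ. Math. J. 42 (1993).

[FS] E. Fabes, D. Stroock, *The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations*, Duke Math. J. 51 (1984).

[HMZ] W. Huo, L. Ma, Z. Zhang, *Borderline gradient continuity for degenerate/singular fully nonlinear elliptic equations with Hamiltonian terms*, arXiv:2606.15556.

[IS1] C. Imbert, L. Silvestre, *$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations*, Adv. Math. 233 (2013).

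[IS2] C. Imbert, L. Silvestre, *Estimates on elliptic equations that hold only where the gradient is large*, J. Eur. Math. Soc. 18 (2016).

[KL] H. Kim, S.-C. Lee, *A priori estimates for solutions of degenerate fully nonlinear elliptic equations with $L^p$ data*, arXiv:2605.20650.

[KM] T. Kuusi, G. Mingione, *Linear potentials in nonlinear potential theory*, Arch. Ration. Mech. Anal. 207 (2013).

[LLW] D. Li, X. Li, L. Wang, *Boundary regularity for fully nonlinear degenerate elliptic equations*, arXiv:2305.12847.

[LZ] Y. Lian, K. Zhang, *Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations*, J. Differential Equations 269 (2020).

[S] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

[SS] L. Silvestre, B. Sirakov, *Boundary regularity for viscosity solutions of fully nonlinear elliptic equations*, Comm. Partial Differential Equations 39 (2014).

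[WJ] J. Wang, F. Jiang, *Global $C^1$ regularity for degenerate fully nonlinear elliptic equations*, arXiv:2605.10369.

[WYZ] J. Wang, Y. Yin, Z. Zhuang, *Sharp gradient estimates and pointwise Schauder-type estimates for degenerate or singular fully nonlinear elliptic equations with $L^q$ data*, arXiv:2612.11097.
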